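# Linear $q$-difference equations: entire quotients, roots, common zeros and common factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ritt proved that an entire quotient of two exponential sums is an exponential sum. Shapiro conjectured that two such sums with infinitely many common zeros have a common factor. We take up both problems for the solutions of linear $q$-difference equations with rational coefficients, $|q|\ne1$, of any order, regular or not. An entire quotient, or an entire root, of such solutions is again one. Two entire solutions have a common factor which accounts for all but $o(\log r)$ of their common zeros in $|z|\le r$. If the exponents at infinity do not oscillate, for instance if they and $q$ are real, this factor accounts for all the common zeros.

**Keywords:** $q$-difference equations – Ritt's theorem – Shapiro's conjecture – Picard–Vessiot rings. **AMS Classification:** 39A13 – 30D20 – 12H10 – 33D.

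## 0. Introduction

### 0.1 History

#### 0.1.1 Exponential sums and $E$-functions

Ritt showed in 1929 that a quotient of exponential sums $\sum a_ie^{\lambda_iz}$ is an exponential sum as soon as it is entire [Ri]. Shapiro's conjecture of 1958 would explain any infinite set of common zeros by a common factor [Sh]. It follows from Schanuel's conjecture [DMT, DE], and remains open. Nevanlinna theory shows unconditionally that coprime sums have few common zeros [NWY]; see [SC] for recent bounds.

Ritt's theorem does not extend to all entire solutions of linear differential equations: $\sin(\pi z^2)/\sin(\pi z)$ is entire, but satisfies no such equation with rational coefficients. For Siegel's $E$-functions, Jossen has conjectured both statements. Fischler and Rivoal [FR] prove a special case. They add conjectures on multiple zeros, and on the $E$-functions that share a zero with a Bessel function.

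#### 0.1.2 $q$-difference equations

Call $f$ *$q$-holonomic* if it satisfies a nontrivial equation
$$a_N(z)f(q^Nz)+\dots+a_0(z)f(z)=0,\qquad a_i\in\mathbf C[z].$$
We may suppose $|q|>1$. Basic hypergeometric series, theta functions, partial theta functions and Appell–Lerch sums are of this kind.

Ramis determined the growth of the entire solutions [Ra]. A transcendental one has on the order of $\log r$ zeros in $|z|\le r$. Bergweiler and Hayman [BH] and Bergweiler [Be] located these zeros asymptotically, under hypotheses on the Newton polygon. These results concern one function at a time. We know of no earlier treatment of the problems of Ritt and Shapiro for this class.

### 0.2 Division

**Theorem A.** *Let $f$ and $g\neq0$ be entire and $q$-holonomic. If $f/g$ is entire, it is $q$-holonomic. If $f=h^k$ with $h$ entire and $k\ge1$, then $h$ is $q$-holonomic.*

We prove this in 3.1 for functions meromorphic on $\mathbf C^*$.

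### 0.3 Common zeros

#### 0.3.1 The general case

**Theorem B.** *Let $f_1,\dots,f_s$ be nonzero, entire and $q$-holonomic. There is an entire $q$-holonomic function $h$ such that the $f_i/h$ are entire and $q$-holonomic, and have $o(\log r)$ common zeros in $|z|\le r$.*

#### 0.3.2 The non-oscillating case

The formal solutions at infinity involve finitely many *characters*, solutions of $e(qz)=c\,e(z)$. The numbers $c$ are the *exponents* (see 1.2). We call $f_1,\dots,f_s$ *non-oscillating* if the group generated by $q$ and all their exponents meets the unit circle only in roots of unity. This holds in each of the following cases:

- $q$ and the exponents are real;
- their moduli are multiplicatively independent;
- each exponent has a power in $q^{\mathbf Z}$.

**Theorem C.** *If $f_1,\dots,f_s$ are non-oscillating, then $h$ can be chosen so that the $f_i/h$ have no common zero.*

For these functions, the analogue of Shapiro's conjecture therefore holds unconditionally. We deduce analogues of the conjectures of Fischler and Rivoal in 4.2 and 4.3.

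#### 0.3.3 The method

A fundamental solution traces a transcendental curve in the spectrum of a Picard–Vessiot ring. We show that this curve meets every divisor often, and every subvariety of codimension two rarely. The second assertion is the counterpart of the estimate of [NWY] for semi-abelian varieties, but its proof is different. The first $m$ shifts of the subvariety are met equally often, while a single hypersurface of degree $O(\sqrt m)$ contains them all.

### 0.4 Perspectives

We do not remove the term $o(\log r)$ in general. When one of the functions is a theta function, doing so would prove the Skolem–Mahler–Lech theorem for the sequences $f(q^n)$, which to our knowledge is open. We also leave aside algebraic equations other than $h^k=f$, and the existence of finite factorizations into primes.

### 0.5 General notation

**Functions.** Let $\mathcal M$ be the field of meromorphic functions on $\mathbf C^*$. Put $\sigma f(z)=f(qz)$ and $\delta=z\,d/dz$. The fixed field $\mathcal E$ of $\sigma$ is the field of *elliptic* functions, that is, the function field of $\mathbf C^*/q^{\mathbf Z}$. A *spiral* is a set $aq^{\mathbf Z}$.

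Let $\mathcal H\subset\mathcal M$ be the set of $q$-holonomic functions, those whose shifts span a finite-dimensional space over $\mathbf C(z)$. It is a $\mathbf C(z)$-algebra containing $\mathcal E$. It is stable under $\sigma^{\pm1}$, $\delta$ and $z\mapsto1/z$, so each statement at $\infty$ has a counterpart at $0$.

*Iteration* replaces $q$ by $q^m$, and does not change $\mathcal H$. *Ramification* replaces $f(z)$ by $f(z^b)$ and $q$ by a $b$-th root of $q$. Both turn a spiral into finitely many spirals.

**Divisors.** A divisor is a function $\nu:\mathbf C^*\to\mathbf Z$ with locally finite support. We write $\nu\doteq\nu'$ for equality outside finitely many spirals. Put
$$\operatorname{dens}\nu=\inf_\Sigma\ \limsup_{t\to\infty}\ \frac1t\sum_{z\notin\Sigma,\ |\log|z||\le t}|\nu(z)|,$$
where $\Sigma$ runs over the finite unions of spirals. This quantity is subadditive. A divisor, or a set, is *negligible* if its density is $0$.

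Suppose that a negligible divisor has $o(t)$ points in $|\log|z||\le t$ on each single spiral. Then it has $o(t)$ points there altogether.

# Part I. Local solutions and divisors

## 1. Local theory: the zeros near infinity

### 1.1 Basic functions

Every $f\in\mathcal H$ is the first coordinate of a solution $X=(f,\sigma f,\dots,\sigma^{N-1}f)$ of the companion system
$$\sigma X=AX,\qquad A\in GL_N(\mathbf C(z)),\tag{1}$$
of its minimal equation. Along a spiral, the order of $X$ changes only at the finitely many poles of $A^{\pm1}$. So the poles of $f$ lie on finitely many spirals and have bounded order. If $f$ is holomorphic on $\mathbf C^*$, iterating (1) gives
$$\log|f(z)|\le C(1+\log^2|z|).\tag{2}$$

We use the single-valued characters and logarithm of [S1]. The function $\theta(z)=\sum_{n\in\mathbf Z}q^{-n(n+1)/2}z^n$ has simple zeros on $-q^{\mathbf Z}$ and no others. Put $e_c(z)=\theta(cz)/\theta(z)$ and $\ell=\delta\theta/\theta$. Then
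$$\sigma\theta=z\theta,\qquad \sigma e_c=c\,e_c,\qquad\sigma\ell=\ell+1 .$$
These equations persist when $\theta$ and $e_c$ are multiplied by elliptic functions, and when an elliptic function is added to $\ell$. When working near a given spiral, we do this so that $\theta^{\pm1}$, $e_c^{\pm1}$ and $\ell$ have no pole on it.

Call $u\in\mathcal M^\times$ *elementary* if $\sigma^mu/u\in\mathbf C(z)$ for some $m\ge1$. The elementary functions form a group contained in $\mathcal H$. A root in $\mathcal M$ of an elementary function is elementary, because a root in $\mathcal M$ of a rational function is rational.

The divisor of an elementary function lies on finitely many spirals, and is eventually periodic at both ends of each. Every such divisor occurs: use rational functions, the products $\prod_{n\ge0}(1-z/(aq^{mn}))$, and the same products in $1/z$.

### 1.2 Canonical solutions

The following result combines the slope filtration of Birkhoff–Guenther and Sauloy [S2] with the summation of formal gauge transformations [S3, RSZ].

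**Theorem (recalled).** *Let $A\in GL_N(\mathbf C(z))$. After a ramification, there exist:*

- *a matrix $A_0=\operatorname{diag}(z^{\mu_i}A_i)$, with distinct integers $\mu_i$ and constant invertible blocks $A_i$;*
- *a matrix $\hat F\in GL_N(\mathbf C((1/z)))$ with $\sigma\hat F\cdot A_0=A\hat F$.*

*Let $\Delta$ be a small closed disc centred at any given $a\in\mathbf C^*$. Then there is $F\in GL_N(\mathcal M)$ with $\sigma F\cdot A_0=AF$ which is holomorphic on $q^n\Delta$ for large $n$, and has the asymptotic expansion $\hat F$ on the union of these discs.*

The $\mu_i$ are the *slopes*, and the eigenvalues of the $A_i$ are the *exponents*. The exponents are defined modulo $q^{\mathbf Z}$. Slopes and exponents are those of the composition factors of the system [S2]. The exponents of a function are those of (1).

If $V$ is the span of the shifts of $f$, then $(V+\delta V)/V$ is a quotient of $V$. So the exponents of $\delta f$ are among those of $f$.

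Iteration replaces an exponent $c$ of slope $\mu$ by $c^mq^{\mu m(m-1)/2}$. Hence non-oscillation is unaffected by iteration and by ramification. Moreover, if $m/2$ is a multiple of the order of the torsion subgroup, the group generated by $q$ and the exponents becomes torsion-free. We call finitely many functions *prepared* when their slopes are integers and this group is torsion-free.

### 1.3 Leading terms

**Lemma.** *Let $f\in\mathcal H$ have integral slopes and no pole on $aq^{\mathbf Z}$. Let $K$ be either $\{a\}$ or a small closed disc $\Delta$ centred at $a$. Suppose that the restrictions of $f$ to the sets $q^nK$ are not eventually zero. Then, uniformly for $w\in K$,*
$$f(q^nw)=\theta(q^nw)^\mu\,n^k\Big(\sum_{i}\lambda_i^{\,n}g_i(w)+o(\rho^n)\Big)\qquad(n\to+\infty).\tag{3}$$
*The sum is finite and nonempty. The $\lambda_i$ are distinct, have modulus $\rho$, and lie in the group generated by $q$ and the exponents. The $g_i$ are holomorphic near $\Delta$, and none vanishes identically on $K$. If $K=\Delta$, they are linearly independent.*

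**Proof.** Call a function *flat* if it decays faster than every power of $|z|$ on $\bigcup_{n\ge0}q^nK$. For instance $1/\theta$ is flat, since $\theta(q^nw)=q^{n(n-1)/2}w^n\theta(w)$.

The vector $F^{-1}X$ solves the system $A_0$. Its blocks are therefore $\theta^{\mu_i}v_i$, where $\sigma v_i=A_iv_i$ and $v_i$ is holomorphic on every $q^n\Delta$. Among the $v_i$ that do not vanish identically on $K$, let $v$ have the largest slope $\mu$. Since $v(q^nw)=A_i^nv(w)$, the vector $v$ has polynomial growth and is not flat.

The blocks of larger slope vanish on the $q^nK$. Those of smaller slope become flat after division by $\theta^\mu$. So on these sets there is an asymptotic expansion
$$f/\theta^\mu\sim\sum_{m\ge m_0}z^{-m}\varphi_mv,$$
where the constant row vectors $\varphi_m$ are read from $\hat F$.

Write $v=\sum v_c$ according to the generalized eigenspaces of $A_i$. Let $h_\lambda$ be the finite sum of the terms $z^{-m}\varphi_mv_c$ with $cq^{-m}=\lambda$. A power of $\sigma-\lambda$ kills $h_\lambda$, so
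$$h_\lambda(q^nw)=\lambda^n\sum_j\binom nj\big((\sigma/\lambda-1)^jh_\lambda\big)(w).$$
If every $h_\lambda$ vanished on the $q^nK$, then $f/\theta^\mu$ would be flat. So would $X/\theta^\mu$, and hence $v$, which is false.

Only finitely many $\lambda$ exceed a given modulus. Keeping the nonzero terms with largest $|\lambda|$, and among these the highest power of $n$, gives (3). If $K=\Delta$, analytic continuation gives $\sigma g_i=\lambda_ig_i$, so the $g_i$ are independent. $\square$

### 1.4 Distribution of the zeros

**Proposition.** *Let $f\in\mathcal H$ be nonzero.*

*(a) The number of zeros and poles of $f$ in $r\le|z|\le|q|r$, with multiplicities, is bounded independently of $r$.*

*(b) One can write $f=uf^\flat$, where $u$ is elementary, $f^\flat\in\mathcal H$ is holomorphic on $\mathbf C^*$, and the zeros of $f^\flat$ have density zero within each spiral. If $f$ is non-oscillating, its orders along each spiral are eventually periodic towards $\infty$.*

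*(c) If $f$ is holomorphic on $\mathbf C^*$ and has $o(t)$ zeros in $1\le|z|\le e^t$, it is meromorphic at $\infty$.*

Part (b) is a weak Skolem–Mahler–Lech theorem of a known type [BGT], and (c) is essentially in [Ra]. We derive both from (3).

**Proof.** Prepare $f$. Near a given spiral we may remove its poles by multiplying it by an elliptic function.

(a) Take $K=\Delta$. The bracket in (3), divided by $\rho^n$, runs through a normal family. Its limits have the form $\sum x_ig_i$ with $|x_i|=1$, so they are nonzero. By Hurwitz's theorem, the number of zeros in a smaller disc is bounded. Finitely many such discs cover a fundamental annulus. The same argument applies at $0$.

(b) By (a), $f$ vanishes eventually on only finitely many spirals. Consider any other spiral without poles, and take $K=\{a\}$. A zero at $aq^n$ requires
$$\sum_i(\lambda_i/\lambda_1)^ng_i(a)=o(1).$$
The ratios $\lambda_i/\lambda_1$ generate a torsion-free group. So the points $((\lambda_i/\lambda_1)^n)_i$ equidistribute in a connected torus, on which the coordinates $x_i$ are distinct characters. The zero set of $\sum g_i(a)x_i$ on this torus is closed and has measure zero. Hence these $n$ have density zero. If $f$ is non-oscillating, the ratios are roots of unity, so they equal $1$. There is then a single $\lambda_i$, and these $n$ are finite in number.

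On each of the finitely many remaining spirals, remove the poles and let $M$ bound the orders. Prepare $f,\delta f,\dots,\delta^Mf$, which splits the spiral into finitely many. On each piece, take the least $j$ such that $\delta^jf$ does not vanish eventually, and apply the preceding argument to $\delta^jf$. The order of $f$ is eventually at least $j$. It equals $j$ outside a set of density zero, and outside a finite set in the non-oscillating case.

Do the same at $0$. Choose $u$ with the periodic orders so obtained, and adjust it by a rational function so that $f/u$ has no pole.

(c) By the normality used in (a), $n^{-2}\log|f(q^nw)|$ tends to $\frac\mu2\log|q|$ in $L^1_{\rm loc}$ on the interior of each disc. So $\mu$ is the same for all discs. By Jensen's formula, the mean of $\log|f|$ on $|z|=e^t$ is $o(t^2)$. Therefore $\mu=0$, and (3) shows that $f$ has polynomial growth. $\square$

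**Corollary.** *A nonzero $f\in\mathcal H$ with negligible divisor is elementary. In particular, the units of $\mathcal H$ are the elementary functions.*

**Proof.** The function $f^\flat$ has $o(t)$ zeros in $|\log|z||\le t$. By (c), applied at both ends, it is rational. $\square$

## 2. Picard–Vessiot theory: ideals and their zeros

### 2.1 The ring of a system

Every system $\sigma X=AX$ over $\mathbf C(z)$ has a fundamental matrix $Y\in GL_N(\mathcal M)$ [Pr]. Its solutions are the products of $Y$ by elliptic vectors. Put
$$R=R_A=\mathbf C(z)[\mathcal E,Y,1/\det Y],\qquad L=\operatorname{Frac}R .$$
The ring $R_{A\oplus B}$ contains $R_A$ and $R_B$, and $\mathcal H$ is the union of these rings.

Write $\mathcal E=\mathbf C(x,y)$ with $x$ nonconstant, and put $R^\circ=\mathbf C(z)[x,y,Y,1/\det Y]$. Then $R$ is obtained from $R^\circ$ by inverting all $x-c$, $c\in\mathbf C$. In particular $R$ is Noetherian. Let $R^\circ_d$ be the $\mathbf C(z)$-span of the monomials of degree at most $d$ in the listed generators. It is stable under $\sigma$.

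Let $S=S_A$ be the abstract Picard–Vessiot ring of $A$, and $G$ its Galois group. Then $S$ has no $\sigma$-ideal other than $0$ and $S$, and $\operatorname{Spec}S$ is a $G$-torsor over $\mathbf C(z)$ [vdPS, Ch. 1].

**Lemma.** *(i) For some finite Galois extension $\mathcal E'/\mathcal E$, with $\sigma$ acting trivially, there is a $\sigma$-isomorphism $R\otimes_{\mathcal E}\mathcal E'\simeq S\otimes_{\mathbf C}\mathcal E'$. In particular, $\operatorname{trdeg}_{\mathbf C(z)}R=\dim S+1$.*

*(ii) $S$ is a finite product of rings $\mathbf C(z^{1/b})\otimes_{\mathbf C}\mathbf C[G^\circ]$.*

*(iii) $R$ is regular, $\operatorname{Pic}R$ is a torsion group, and no nonzero prime of $R$ is fixed by a positive power of $\sigma$.*

**Proof.** (i) By [CHS, Props. 2.4 and 2.7], there is a $\sigma$-homomorphism $S\to L\otimes_{\mathcal E}\mathcal E'$ that sends the fundamental matrix to $YC$, with $C\in GL_N(\mathcal E')$. The ring $S\otimes\mathcal E'$ is $\sigma$-simple [vdPS, Lemma 1.11]. So the $\mathcal E'$-linear extension of this map is injective. Its image is $R\otimes\mathcal E'$.

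(ii) Each component of $\operatorname{Spec}S$ is a $G^\circ$-torsor over a finite extension of $\mathbf C(z)$. A power of $\sigma$ acts on this extension and permutes its finitely many branch points. These points therefore lie in $\{0,\infty\}$, and the extension is $\mathbf C(z^{1/b})$. A torsor under a connected linear group over this $C_1$ field is trivial [Se, III.2.3].

(iii) By (i) and (ii), the components of $\operatorname{Spec}(R\otimes\mathcal E')$ are localizations of $\mathbf A^1\times G^\circ$ over $\mathcal E'$. They are regular, and their Picard groups are torsion, since a connected linear group has finite Picard group [FI]. Regularity descends to $R$. So does torsion, by taking norms.

By (i), $R$ is $\sigma$-simple. If a nonzero prime were periodic, the intersection of its shifts would be a nonzero proper $\sigma$-ideal. $\square$

For a nonzero ideal $I=(f_1,\dots,f_s)$ of $R$, put
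$$\nu_I(z)=\max\big(0,\min_i\operatorname{ord}_zf_i\big).$$
Each element of $R$ has poles on only finitely many spirals. So $\nu_I$ does not depend on the generators, up to $\doteq$, and
$$\nu_{IJ}\doteq\nu_I+\nu_J,\qquad \nu_{I+J}\doteq\min(\nu_I,\nu_J),\qquad\nu_{\sigma I}(z)\doteq\nu_I(qz).$$
Since $R$ is regular, its primes $\mathfrak p$ of height one are invertible. With $v_{\mathfrak p}$ the associated valuations, we get
$$\operatorname{div}\varphi\doteq\sum_{\mathfrak p}v_{\mathfrak p}(\varphi)\,\nu_{\mathfrak p}\qquad(\varphi\in L^\times).\tag{4}$$

### 2.2 Codimension two

**Theorem.** *If a nonzero ideal $I$ of $R$ lies in no prime of height one, then $\nu_I$ is negligible.*

**Proof.** *Step 1: counting zeros.* We claim that there is a constant $C_1$ such that
$$\operatorname{dens}(\operatorname{div}f)\le C_1d\qquad\text{for all } d\ge1 \text{ and all nonzero }f\in R_d^\circ.\tag{5}$$
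Choose a product $\Theta$ of translates of Jacobi's function $\theta$ that clears the poles of the generators of $R^\circ$. Multiply $f$ by a polynomial, so that its coefficients are polynomials in $z$. Then $g=\Theta^df$ is holomorphic on $\mathbf C^*$.

Let $M(t)$ be the mean of $\log|g|$ on $|z|=e^t$. By (2), $M(t)\le Cdt^2+O(1+|t|)$, with $C$ independent of $f$ and $d$. The function $M$ is convex, so it is bounded below by an affine function. Therefore, for $t\ge1$,
$$M'(t)\le\frac{M(2t)-M(t)}t\le4Cdt+O(1).$$
The same bound holds for $-M'(-t)$. By Jensen's formula, $g$ has at most $8Cdt+O(1)$ zeros in $|\log|z||\le t$. This proves (5).

*Step 2: reduction to a prime.* Suppose the theorem false, and let $\mathfrak p$ be maximal among the counterexamples. It is a proper ideal. Suppose $ab\in\mathfrak p$ with $a,b\notin\mathfrak p$. Then $(\mathfrak p,a)(\mathfrak p,b)\subset\mathfrak p$, so $\nu_{\mathfrak p}$ is negligible, which is false. Hence $\mathfrak p$ is prime, of height at least $2$.

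By 2.1, the primes $\sigma^j\mathfrak p$ are distinct, and they have equal heights. So $\mathfrak p+\sigma^j\mathfrak p$ strictly contains $\mathfrak p$ for $j\neq0$. Put $\nu_j(z)=\nu_{\mathfrak p}(q^jz)$. By maximality, $\min(\nu_i,\nu_j)$ is negligible for $i\ne j$.

*Step 3: an auxiliary function.* Let $D=\dim R^\circ$. Then $\dim R_d^\circ\ge d^D/D!$. The image of $R_d^\circ$ in $R/\mathfrak p$ has dimension at most $C_2d^{D-2}$. The same bound holds for every $\sigma^j\mathfrak p$, because $\sigma$ preserves $R^\circ_d$. Hence, for each $m$, there exist $d=O(\sqrt m)$ and
$$0\ne f\in R_d^\circ\cap\mathfrak p\cap\sigma\mathfrak p\cap\dots\cap\sigma^{m-1}\mathfrak p .$$
Outside finitely many spirals,
$$\operatorname{div}f\ \ge\ \max_{j<m}\nu_j\ \ge\ \sum_{j<m}\nu_j-\sum_{i<j<m}\min(\nu_i,\nu_j).$$
The counting functions of the $\nu_j$ differ only by bounded shifts of $t$. So the first sum has density $m\operatorname{dens}\nu_{\mathfrak p}$. The second sum is negligible. By (5),
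$$m\operatorname{dens}\nu_{\mathfrak p}=O(\sqrt m).$$
Letting $m\to\infty$ gives $\operatorname{dens}\nu_{\mathfrak p}=0$, a contradiction. $\square$

### 2.3 Codimension one

The ring $R$ need not be factorial. Its divisors nevertheless have equations in $\mathcal H$. The argument is modelled on the linearization of line bundles under a group action.

**Theorem.** *Let $\mathfrak p$ be a prime of height one of $R$. There is $h_{\mathfrak p}\in\mathcal H$ with $\operatorname{div}h_{\mathfrak p}\doteq\nu_{\mathfrak p}$. Moreover, $\nu_{\mathfrak p}$ is not negligible.*

**Proof.** *Step 1: the class of $\mathfrak p$ is periodic.* Let $W$ be the normalization of $\operatorname{Proj}\bigoplus_dR_d^\circ$. It is a normal projective variety over $\mathbf C(z)$ with function field $L$, and $\sigma$ acts on it semilinearly. The primes of height one of $R$ correspond to prime divisors of $W$. Let $Z$ be the one that corresponds to $\mathfrak p$.

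Every prime divisor not obtained in this way is a component of the divisor at infinity, or of some divisor $\{x=c\}$. These sets are $\sigma$-invariant, so such a component is periodic.

Since $\operatorname{Pic}R$ is torsion, some multiple $kZ$ is linearly equivalent to a combination of periodic divisors. So, for a suitable $m_0$, all the classes $\sigma^{m_0j}Z-Z$ lie in the $k$-torsion of the divisor class group of $W$. This torsion subgroup is finite, as it is for any normal projective variety in characteristic zero. Two of these classes therefore coincide. This gives $m\ge1$ and $g\in L^\times$ with
$$\sigma^mZ=Z+\operatorname{div}_Wg,\qquad\text{and so}\qquad\sigma^m\mathfrak p=g\,\mathfrak p.$$

*Step 2: solving $\sigma^mh=gh$.* Starting from a fundamental annulus, construct a divisor $\eta$ on $\mathbf C^*$ with $\eta(q^mz)-\eta(z)=\operatorname{ord}_zg$. By Weierstrass's theorem, $\eta=\operatorname{div}h_0$ for some $h_0\in\mathcal M$. The function $\sigma^mh_0/(gh_0)$ is holomorphic and has no zero, so it defines a line bundle on $\mathbf C^*/q^{m\mathbf Z}$. Dividing $h_0$ by a nonzero meromorphic section of this bundle gives $h\neq0$ with $\sigma^mh=gh$.

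*Step 3: $h$ is holonomic.* The space $V=H^0(W,\mathcal O(Z))\subset L$ is finite-dimensional over $\mathbf C(z)$ and contains $1$. It is stable under $\varphi\mapsto g\,\sigma^m\varphi$. So $hV$ is stable under $\sigma^m$, and $h\in\mathcal H$.

*Step 4: its divisor.* By (4), $\operatorname{div}h-\nu_{\mathfrak p}$ is invariant under $q^m$ outside finitely many spirals. An invariant divisor lies on finitely many spirals. Hence $\operatorname{div}h\doteq\nu_{\mathfrak p}$.

If this divisor were negligible, $h$ would be elementary by 1.4. For some $j\geq1$, the product $g\,\sigma^mg\cdots\sigma^{m(j-1)}g=\sigma^{mj}h/h$ would lie in $\mathbf C(z)$. Then $\sigma^{mj}\mathfrak p=\mathfrak p$, contrary to 2.1. $\square$

**Corollary.** *Let $\mathfrak p,\mathfrak q_1,\dots,\mathfrak q_s$ be distinct primes of height one. The set where $\nu_{\mathfrak p}>0$ and all $\nu_{\mathfrak q_i}=0$ is not negligible.*

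**Proof.** The divisor $\nu_{\mathfrak p}$ is bounded by 1.4(a), so its support is not negligible. By 2.2, each $\min(\nu_{\mathfrak p},\nu_{\mathfrak q_i})$ is negligible. $\square$

# Part II. Division and common factors

## 3. Ritt's problem: quotients, roots and greatest common divisors

### 3.1 Quotients and roots

**Theorem.** *(i) Let $f,g\in\mathcal H$ with $g\neq0$. If the poles of $f/g$ form a negligible set, then $f/g\in\mathcal H$.*

*(ii) If $h\in\mathcal M$ and $h^k\in\mathcal H$ for some $k\geq1$, then $h\in\mathcal H$.*

**Proof.** (i) Choose $R$ containing $f$ and $g$. Suppose $v_{\mathfrak p}(f/g)<0$ for some $\mathfrak p$. By (4) and the corollary of 2.3, the poles of $f/g$ would not be negligible. So all these valuations are nonnegative. Since $R$ is normal, $f/g\in R$.

(ii) We may suppose that $f=h^k$ is nonconstant. Choose $R$ containing $f$ and $\delta f$, and let $\mathfrak p$ divide $f$. By the same corollary, there is a point $z$ such that:

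- (4) holds at $z$ for $f$ and for $\delta f$;
- $\nu_{\mathfrak p}(z)>0$;
- no other prime divisor of $f\,\delta f$ contributes at $z$.

Then $f(z)=0$, and so
$$-1=\operatorname{ord}_z(\delta f/f)=v_{\mathfrak p}(\delta f/f)\,\nu_{\mathfrak p}(z).$$
Hence $\nu_{\mathfrak p}(z)=1$, and $v_{\mathfrak p}(f)=\operatorname{ord}_zf$ is divisible by $k$.

Put $h_1=\prod h_{\mathfrak p}^{\,v_{\mathfrak p}(f)/k}\in\mathcal H$. Then $\operatorname{div}(f/h_1^k)\doteq0$. By (i) and the corollary of 1.4, $f/h_1^k$ is elementary. So is its root $h/h_1$, and therefore $h\in\mathcal H$. $\square$

This proves Theorem A.

### 3.2 Greatest common divisors

**Theorem.** *Let $f_1,\dots,f_s\in\mathcal H$ be nonzero and holomorphic on $\mathbf C^*$. There is $h$ such that $h$ and the $f_i/h$ lie in $\mathcal H$ and are holomorphic on $\mathbf C^*$, and the $f_i/h$ have $o(t)$ common zeros in $|\log|z||\le t$. If the $f_i$ are entire, then $h$ and the $f_i/h$ can be taken entire.*

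**Proof.** Let $A$ be the direct sum of the companion systems of the $f_i$. In $R_A$, write
$$(f_1,\dots,f_s)=I\prod\mathfrak p^{\,n_{\mathfrak p}},\qquad n_{\mathfrak p}=\min_iv_{\mathfrak p}(f_i).$$
The ideal $I$ lies in no prime of height one, so $\nu_I$ is negligible. Put $h_0=\prod h_{\mathfrak p}^{\,n_{\mathfrak p}}$. Then $\min_i\operatorname{div}(f_i/h_0)\doteq\nu_I$, and $f_i/h_0\in\mathcal H$ by 3.1.

It remains to correct $h_0$ on finitely many spirals. Applying 1.4(b) to $h_0$ and to the $f_i/h_0$ gives
$$f_i=u_i\,h_0^\flat\,g_i.\tag{6}$$
Here the $u_i$ are elementary. The functions $h_0^\flat$ and $g_i$ are holomorphic, and their zeros have density zero within each spiral.

The poles of $u_i$ are eventually periodic, and they are zeros of $h_0^\flat g_i$. So they are finite in number. Choose an elementary function $u$ with $\operatorname{div}u=\min_i\operatorname{div}u_i$. Let $P$ be the polynomial whose zeros exactly cancel the poles of $uh_0^\flat$ in $\mathbf C^*$, and put $h=Puh_0^\flat$.

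Then $h$ is holomorphic. The quotient $f_i/h=(u_i/u)g_i/P$ is holomorphic away from the zeros of $P$. It is also holomorphic at those zeros, since $h$ does not vanish there.

The common divisor of the $f_i/h$ is $\doteq\nu_I$, so it is negligible. The $u_i/u$ have no common zero, so this divisor is supported on the zeros of $g_1\cdots g_s$. It therefore has $o(t)$ points on each spiral, and $o(t)$ points altogether.

If the $f_i$ are entire, then $h$ has no zero near $0$. By 1.4(c), it is meromorphic at $0$. Multiply it by a power of $z$ so that $\operatorname{ord}_0h=\min_i\operatorname{ord}_0f_i$. $\square$

This proves Theorem B.

## 4. Shapiro's problem: non-oscillating equations

### 4.1 Zeros on distinct spirals

**Proposition.** *Let $A$ be non-oscillating, and let $I\ne0$ be an ideal of $R_A$ with $\nu_I$ negligible. Then, outside finitely many spirals, the support of $\nu_I$ does not accumulate at $\infty$.*

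**Proof.** Suppose the contrary, and ramify as in 1.2. The generators of $I$ then have common zeros $z_j\to\infty$ on pairwise distinct spirals. Passing to a subsequence, write $z_j=q^{n_j}w_j$ with $w_j\to a\in\mathbf C^*$. Take $A_0$, $\hat F$ and $F$ as in 1.2 for this point $a$, and put
$$B_0=A_0\oplus(z)\oplus\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=A\oplus B_0 .$$
The ring $R_B$ contains $\theta$, $\ell$, and $e_c$ for each exponent $c$. It also contains the entries of $F$, since $F$ carries a fundamental matrix of $A_0$ to one of $A$.

*Step 1: the size of $R_B$.* Choose a maximal family $c_1,\dots,c_\kappa$ of exponents such that $q,c_1,\dots,c_\kappa$ are multiplicatively independent. By non-oscillation, the logarithms of their moduli are linearly independent over $\mathbf Q$.

For every exponent $c$, the function $e_c$ is algebraic over $\mathcal E(z,e_{c_1},\dots,e_{c_\kappa})$. A block $z^\mu cU$ with $U$ unipotent has the fundamental matrix $\theta^\mu e_cU^\ell$, as in [S1]. By 2.1(i), it follows that $\dim S_{B_0}\le\kappa+2$.

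Let $\tau$ be the transcendence degree of $\mathbf C(z)(\hat F)$ over $\mathbf C(z)$. The $\sigma$-ring
$$\mathbf C(z)[\hat F,1/\det\hat F]\otimes_{\mathbf C(z)}S_{B_0}$$
is generated by a fundamental matrix of $B$ and the inverse of its determinant. So $S_B$ is a quotient of it. Hence
$$\operatorname{trdeg}_{\mathbf C(z)}R_B\le\tau+\kappa+3.\tag{7}$$

*Step 2: a prime ideal.* Fix a nonprincipal ultrafilter on the indices $j$. An element of $R_B$ has poles at only finitely many $z_j$. So the elements that vanish at $z_j$ for almost all $j$, in the sense of the ultrafilter, form a prime ideal $\mathfrak P$. It contains $I$.

*Step 3: its height.* Choose entries $F_1,\dots,F_\tau$ of $F$ whose expansions are algebraically independent over $\mathbf C(z)$. Consider a nonzero polynomial
$$\Phi=\sum_\alpha Q_\alpha(z,F_1,\dots,F_\tau)\ \theta^{\alpha_0}e_{c_1}^{\alpha_1}\cdots e_{c_\kappa}^{\alpha_\kappa}\,\ell^{\alpha_{\kappa+1}} .$$
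Each nonzero $Q_\alpha$ has a nonzero asymptotic expansion, with leading power $z^{m_\alpha}$, say. With $n=n_j$, the logarithm of the modulus of the corresponding term at $z_j$ is
$$\alpha_0\log|\theta(z_j)|+n\Big(m_\alpha\log|q|+\sum_{i=1}^\kappa\alpha_i\log|c_i|\Big)+\alpha_{\kappa+1}\log n+O(1).$$
Here $\log|\theta(z_j)|\sim\frac12n^2\log|q|$. For two different $\alpha$, the difference of these expressions tends to $+\infty$ or to $-\infty$. So one term dominates, and $\Phi(z_j)\neq0$ for large $j$.

Thus $R_B/\mathfrak P$ has transcendence degree at least $\tau+\kappa+2$ over $\mathbf C(z)$. By (7), the nonzero prime $\mathfrak P$ has height one. But $\nu_{\mathfrak P}\le\nu_I$ outside finitely many spirals, so $\nu_{\mathfrak P}$ is negligible. This contradicts 2.3. $\square$

### 4.2 Exact common factors

**Theorem.** *In 3.2, suppose that $f_1,\dots,f_s$ are non-oscillating. Then the common zeros of the $f_i/h$ do not accumulate at $\infty$.*

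**Proof.** By 4.1, it is enough to consider one spiral at a time. Along it, the orders of $f_i$ are eventually periodic towards $\infty$, by 1.4(b). So are those of $u_i$, and hence, by (6), those of $h_0^\flat g_i$. The zeros of $h_0^\flat g_i$ have density zero, so they eventually disappear. The common zeros of the $f_i/h$ are among them. $\square$

If the $f_i$ are entire, finitely many common zeros remain. Multiplying $h$ by a polynomial removes them, which proves Theorem C. The same conclusion holds on $\mathbf C^*$ when the functions are non-oscillating at both ends.

**Corollary.** *A nonzero, entire, non-oscillating $f\in\mathcal H$ is a finite product $\prod_jg_j^{\,j}$. The $g_j$ are entire and $q$-holonomic, their zeros are simple, and no two of them have a common zero.*

**Proof.** Let $h_j$ be the factor given by Theorem C for the nonzero functions among $f,f',\dots,f^{(j)}$. Its order at each point is $\max(0,\operatorname{ord}f-j)$. Take $h_0=f$. By 1.4(a), we may take $h_j=1$ for large $j$. The function $g_j=h_{j-1}h_{j+1}/h_j^2$ is entire, with simple zeros exactly where $\operatorname{ord}f=j$. It is holonomic by Theorem A, and $\prod g_j^{\,j}=f$. $\square$

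### 4.3 Examples

#### 4.3.1 Equations with a large Galois group

**Proposition.** *Let $f\neq0$ solve an equation of order $N\ge2$ whose Galois group contains $SL_N$. Then $f$ is a prime element of $\mathcal H$.*

**Proof.** Let $A$ be the companion system. It suffices to show that $R_B/(f)$ is a domain for every $B=A\oplus A'$. Let $G$ be the group of $B$, acting on $\mathbf C^N$ through the group of $A$.

In each factor of $R_B\otimes\mathcal E'$ described in 2.1, $f$ is a matrix coefficient $\gamma\mapsto\xi(\gamma v)$ on $G^\circ$. Here $\xi$ is a nonzero linear form over $\mathbf C(z^{1/b})$, and $v$ is a nonzero vector over $\mathcal E'$. The orbit map $G^\circ\to\mathbf P^{N-1}$, $\gamma\mapsto[\gamma v]$, is smooth and surjective. Its fibres are geometrically connected, because parabolic subgroups are connected. So the inverse image of the hyperplane $\xi=0$ is integral.

Thus $(R_B/(f))\otimes\mathcal E'$ is a product of domains, one for each factor. The group $\operatorname{Gal}(\mathcal E'/\mathcal E)$ permutes the factors transitively, since $R_B$ is a domain. Its ring of invariants, $R_B/(f)$, is therefore a domain. $\square$

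#### 4.3.2 The Rogers–Ramanujan function

With $p=1/q$, the entire function
$$f(z)=\sum_{n\ge0}\frac{p^{n^2}z^n}{(1-p)\cdots(1-p^n)}$$
satisfies $\sigma^2f=\sigma f+qzf$.

**Corollary.** *Let $g$ be entire and $q$-holonomic. Either $g$ vanishes at all but finitely many zeros of $f$, or it vanishes at $o(\log r)$ of those in $|z|\le r$. If $g$ is non-oscillating, then in the second case it vanishes at only finitely many.*

**Proof.** Before ramification, the only slope at infinity is $1/2$. So the equation is irreducible, and $G^\circ$ either is a torus or contains $SL_2$. The exponents at infinity satisfy $c^4=q$. Hence the pair $f,g$ is non-oscillating whenever $g$ is.

Suppose that $G^\circ$ is a torus. Then every closed subgroup of $G$ is completely reducible, so the equation splits over the convergent Laurent series at $0$. Its two formal solutions there, which have different slopes, would converge. But one of them is $\theta e_{-q}\sum a_nz^n$, where $(1-q^n)a_n=q^{2n}a_{n-1}$, and this series diverges. So $G\supset SL_2$, and $f$ is prime.

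Next, $f$ cannot vanish at $aq^{mn}$ for all large $n$. Indeed, $\sigma^mf=Pf+Q\,\sigma f$ for polynomials $P,Q$ with $Q(0)=1$. So $f$ would vanish at two consecutive points of the spiral, and hence on the whole spiral. This contradicts $f(0)=1$. Consequently, an elementary factor in a factorization of $f$ into entire functions has finitely many zeros.

We may assume $g\neq0$. Let $h$ be the common factor of $f$ and $g$ given by Theorem B or C. Since $f$ is prime, $f/h$ or $h$ is elementary, and so has finitely many zeros. These are the two cases of the statement. $\square$
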